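\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the fewest-big-jumps principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local large deviation theorem of Kerriou and
M\"orters for the sum of $n$ independent heavy-tailed random variables truncated
at~$n$. A stopping time argument rules out too few big jumps, and the theorem then
follows from the weak convergence of one convolution. No exponential moments and no
local limit theorem for the big jumps are needed. The original proof uses a moment
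bound that is missing from the original statement, and we show that the statement
is false if nothing is added. We work under a condition weaker than that bound, and
show that it is necessary as well as sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A sum of independent heavy-tailed random variables usually becomes exceptionally
large through a \emph{single big jump}. If no summand may exceed $n$, then an excess
of $\rho n$ takes $k=\lceil\rho\rceil$ such jumps. The \emph{fewest-big-jumps
principle} says that, for non-integer $\rho$, the excess condenses in exactly $k$
summands while the others behave typically. Chakrabarty~\cite{Ch12} proved the
corresponding tail asymptotics for truncations of a fixed regularly varying law.
Kerriou and M\"orters~\cite{KM} treated general triangular schemes and obtained a
local result, in which the excess is confined to a window shrinking to~$\rho$.
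\smallskip

In this paper we give a short and self-contained proof of their result,
Theorem~\ref{main} below. It rests on two observations. First, a random walk can only
make up for a missing big jump by rising a small amount many times in succession,
and the probabilities of these rises multiply. Second, the local statement follows
from weak convergence, because distribution functions converge uniformly on compact
intervals where their limit is continuous.
\smallskip

The statement in \cite{KM} needs one correction. It is made under
Assumptions~\ref{A1} and~\ref{A2} below, but the proof of the last of the four
claims in \cite[Section~4]{KM} also uses that the summands are bounded in $L^p$ for
$p<\alpha$. This does not follow from the two assumptions, and under them alone the
conclusion can fail. We replace the moment bound by the weaker Assumption~\ref{A3}.
In Section~\ref{sec:third} we give the counterexample and show that
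Assumption~\ref{A3} is implied by the conclusion. Our proof therefore covers
\emph{every scheme for which the assertion of \cite{KM} is true}. The proof is in
Section~\ref{sec:proof}, which does not use Section~\ref{sec:third}.

\section{The `fewest-big-jumps' principle}

For every $n$ let $W_1^{(n)},\ldots,W_n^{(n)}$ be independent copies of a random
variable $W^{(n)}$, and let $S_n$ be their sum. Suppressing the dependence on $n$,
we write
\[
X=\frac{W^{(n)}}n,\qquad X_i=\frac{W_i^{(n)}}n,\qquad
M_m=X_1+\cdots+X_m-\frac mn\,\mu\quad(0\le m\le n),
\]
with $\mu$ as in Assumption~\ref{A1}. Thus $M_n=S_n/n-\mu$ is the excess on the
scale~$n$.

\begin{enumerate}[wide,label=\textbf{Assumption~\arabic*.},ref=\arabic*,
labelindent=0pt,itemsep=4pt]
\item\label{A1} $0\le W^{(n)}\le n$, and $\mu_n:=\E W^{(n)}$ converges to some
$\mu\in[0,\infty)$.

\item\label{A2} There are a regularly varying sequence $(f(n))_n$ of index
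$-\alpha<-1$, positive numbers $\eta_n\downarrow0$, and a measure $\nu$ on $(0,1]$
with the following properties. The measure is finite away from zero and has a
continuous density $h$ on $(0,1)$; it may have an atom at one. For every $\eps>0$
and $\Delta_n\downarrow0$,
\[
\prob(a<X\le b)=(1+o(1))\,f(n)\,\nu(a,b]
\]
uniformly over $\eps\le a<b$ with $\eta_n\le b-a\le\Delta_n$ and either
$b\le1-\eta_n$ or $b=1$.

\item\label{A3} There is $c>0$ such that, for every $\eps>0$,
\[
u_n(\eps):=\prob\Big(\max_{m\le n}M_m>\eps\Big)=O(n^{-c}).
\]
\end{enumerate}

We note two consequences of Assumptions~\ref{A1} and~\ref{A2}. For $0<x<1$, cut
$(x,1]$ into $\lfloor(1-x)/\eta_n\rfloor$ half-open \emph{cells} of equal length.
For large $n$ this length lies in $[\eta_n,2\eta_n]$, so Assumption~\ref{A2} applies
to all cells. Summing over them gives
\begin{equation}\label{tail}
\prob(X>x)/f(n)\longrightarrow\nu(x,1]\qquad\text{for }0<x<1.
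\end{equation}
In particular $n\prob(X>x)\to0$. As $v_n:=n\E X^2\le x\mu_n+n\prob(X>x)$ and $x$ is
arbitrary, we have $v_n\to0$. Since $|\E M_m|\le|\mu_n-\mu|\to0$, Kolmogorov's
maximal inequality yields
\begin{equation}\label{lln}
\prob\Big(\max_{m\le n}|M_m|>t\Big)=O(v_n)\longrightarrow0
\qquad\text{for every }t>0.
\end{equation}

\noindent{\bf Examples:}
Suppose $(W^{(n)})_n$ is bounded in $L^p$ for a single $p\in(1,2]$. Then
$v_n\le n\E X^p=O(n^{1-p})$, and Assumption~\ref{A3} follows from~\eqref{lln}. This
includes all examples in \cite{KM}. For $W\ge0$ with a regularly varying tail of
index $-\alpha$, these are the cut-off $W\wedge n$, smooth cut-offs (assumed there
to be $L^p$-bounded), $W$ conditioned on $W\le n$, and the outdegrees of a geometric
random graph, which are at most a constant multiple of $1+W$.

\begin{theorem}[{cf.\ \cite[Theorem~2]{KM}}]\label{main}
Suppose Assumptions~\ref{A1}--\ref{A3} hold, and let $k\in\mathbb N$ and
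$k-1<\rho<k$. Then there is a sequence $\delta_n\downarrow0$ such that, whenever
$\rho_1(n)\uparrow\rho$ and $\rho_2(n)\downarrow\rho$ with
$\rho_2(n)-\rho_1(n)\gg\delta_n$,
\begin{equation}\label{local}
\prob\big(n(\rho_1(n)+\mu)\le S_n\le n(\rho_2(n)+\mu)\big)
=(K_\rho+o(1))\binom nk\big(\rho_2(n)-\rho_1(n)\big)f(n)^k.
\end{equation}
Here $K_\rho$ is the finite constant
\[
K_\rho=\int\nu(dx_1)\cdots\int\nu(dx_{k-1})\,
\frac{k}{k-\sum_{i=1}^{k-1}\mathbf 1_{x_i=1}}\;
h\Big(\rho-\sum_{i=1}^{k-1}x_i\Big),
\]
where $h=0$ outside $(0,1)$, and $K_\rho=h(\rho)$ if $k=1$.
\end{theorem}

\begin{remark}\label{rem}
The proof uses the asymptotic relation in Assumption~\ref{A2} only
through~\eqref{tail}. It also gives
$\prob(S_n\ge n(\rho+\mu))=(\nu^{*k}[\rho,\infty)+o(1))\binom nk f(n)^k$, where
$\nu^{*k}$ is the $k$-fold convolution of~$\nu$.
\end{remark}

From now on let $J_n=[\rho_1(n),\rho_2(n)]$, with length $|J_n|$, so that the event
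in \eqref{local} is $\{M_n\in J_n\}$. The theorem is accompanied in \cite{KM} by an
explicit choice of $\delta_n$ and a description of the conditioned sample. Both can
be read off from our proof.

\begin{corollary}\label{cor}
In Theorem~\ref{main}, the condition $|J_n|\gg\delta_n$ can be replaced by
\begin{equation}\label{window}
|J_n|\gg\eta_n+nf(n)+\prob(|M_n|>t)\qquad\text{for every fixed }t>0.
\end{equation}
If \eqref{window} holds and $K_\rho>0$, there is $\gamma_n\downarrow0$ such that the
following holds for all small $\eps>0$. Given $M_n\in J_n$, with probability tending
to one, exactly $k$ of the $X_i$ exceed $\eps$, their sum is within $\gamma_n$ of
$\rho$, and the sum of the others is within $\gamma_n$ of~$\mu$.
\end{corollary}

By \eqref{lln} we may thus take any $\delta_n\downarrow0$ with
$\delta_n\ge\eta_n+nf(n)+v_n$, independently of $\rho$. The windows of
\cite[Remark~6]{KM} have $|J_n|\gg\eta_n\vee\zeta_n$, where $\zeta_n\downarrow0$,
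$\zeta_n\gg nf(n)$ and $\prob(|M_n|>\zeta_n)\le\zeta_n$, so they all
satisfy~\eqref{window}.

\section{The third assumption}\label{sec:third}

We now show that Assumption~\ref{A3} cannot be omitted, and that it costs no
generality.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a scheme satisfying Assumptions~\ref{A1} and~\ref{A2} for which the
conclusion of Theorem~\ref{main} fails at every non-integer $\rho>0$.
\item If a scheme satisfies Assumptions~\ref{A1} and~\ref{A2}, and the conclusion of
Theorem~\ref{main} holds at every $\rho\in(0,1)$, then it satisfies
Assumption~\ref{A3}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\prob(V>x)=x^{-\alpha}$ for $x\ge1$, and let $L=\sqrt{\log n}$ for $n\ge3$.
Toss a coin, independent of $V$, with success probability $L/n$. Put $W^{(n)}=n/L$
on success and $W^{(n)}=V\wedge n$ otherwise. Assumption~\ref{A1} holds with
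$\mu=1+\E V$. For fixed $\eps>0$ and large $n$ we have $1/L<\eps$, and
\[
\prob(a<X\le b)=(1-L/n)\,n^{-\alpha}\,\nu(a,b]\qquad\text{for all }\eps\le a<b\le1,
\]
where $\nu$ has density $\alpha x^{-\alpha-1}$ and a unit atom at one. So
Assumption~\ref{A2} holds too.

Let $A_n$ be the event that exactly $j=\lceil(1+\rho)L\rceil$ of the $n$ coins
succeed. As $\binom nj\ge(n/j)^j$,
\[
\prob(A_n)\ge(L/j)^j(1-L/n)^n=e^{-O(L)}=n^{-o(1)}.
\]
Given $A_n$, the successes contribute $j/L\to1+\rho$ to $S_n/n$. The contribution of
the other summands tends to $\E V$ in probability, by the law of large numbers and
$n\prob(V>n)\to0$. Hence $M_n\to\rho$ in probability given $A_n$. Whatever
$\delta_n\downarrow0$ is, we can let $J_n$ shrink so slowly that $|J_n|\gg\delta_n$
and $\prob(M_n\in J_n\mid A_n)\to1$. The left side of \eqref{local} is then
$n^{-o(1)}$, while the right side is $O(n^{-k(\alpha-1)})$.
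\smallskip

(b) For every $\rho\in(0,1)$ there is $w>0$ such that
$\prob(|M_n-\rho|\le w)\le nf(n)$ for all large $n$. Indeed, otherwise there are
$0=n_0<n_1<n_2<\cdots$ such that this inequality fails for $w=1/j$ and $n=n_j$, for
all $j\ge1$. Put $w_n=1/j+\sqrt{\delta_n}$ for $n_{j-1}<n\le n_j$. Then
\eqref{local} gives $\prob(|M_n-\rho|\le w_n)=o(nf(n))$, a contradiction. It follows
that $\prob(M_n\in C)=O(nf(n))$ for every compact $C\subset(0,1)$.

Let $0<\eps<\frac13$. When the walk $(M_m)$ first exceeds $\eps$ it lies in
$(\eps,2\eps]$, unless some $X_i$ exceeds $\eps$. By the strong Markov property and
\eqref{lln}, for large $n$ it then ends within $\eps/2$ of this position with
conditional probability at least $\frac12$. Hence
\[
u_n(\eps)\le n\prob(X>\eps)+2\,\prob\big(\tfrac\eps2\le M_n\le\tfrac{5\eps}2\big)
=O(nf(n)).
\]
As $u_n(\eps)$ decreases in $\eps$, Assumption~\ref{A3} holds with any
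$c\in(0,\alpha-1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Given $\eps>0$, call $X_i$ \emph{big} if $X_i>\eps$, and let $N$ be the number of
big summands. Lemma~\ref{cut} rules out $N<k$, and a union bound rules out $N>k$. On
$\{N=k\}$ the law of $M_n$ is a convolution whose weak limit, after normalisation,
is $\nu^{*k}$ near $\rho$. Lemma~\ref{density} identifies $K_\rho$ as the density of
this limit.
\smallskip

Sorting by the number of big summands is standard, see \cite[Theorem~19.34]{Ja12}
and \cite{KM,SZ23,CB25}. Weak convergence of the big summands is used for tail
asymptotics in \cite{Ch12,SZ23}, and a limit of the form $\nu^{*k}$ appears in
\cite[Theorem~2.2]{Ch12}. The small summands are controlled by an exponential moment
computation in \cite{KM}, by Prokhorov's inequality in \cite{Ch12}, and by quoted
bounds for truncated sums in \cite{SZ23,CB25}. We use instead the stopping time
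argument behind the inequalities of Kahane~\cite{Ka68} and
Hoffmann-J{\o}rgensen~\cite{HJ74}; see \cite{KN00} for a version that keeps track of
the largest steps. The passage from the weak limit to a shrinking window replaces the
local limit theorem \cite[Lemma~8]{KM} and the estimates on inner and outer windows
that accompany it.

\begin{lemma}\label{cut}
For all $\eps>0$ and $r\in\mathbb N$ we have $\prob(M_n>N+2r\eps)\le u_n(\eps)^r$.
\end{lemma}

\begin{proof}
Run the walk $M_0,\ldots,M_n$, and cut it each time it has risen by more than $\eps$
since the previous cut, or since time zero for the first cut. By the strong Markov
property, given the walk up to a cut, the probability of a further cut is at most
$u_n(\eps)$. So there are $r$ or more cuts with probability at most $u_n(\eps)^r$.

A piece of the walk that ends in a cut gains at most $\eps$ before its last step,
and this step is at most $X_i\le\eps+\mathbf 1_{X_i>\eps}$, where $i$ is the time of
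the cut. The remaining piece at the end gains at most $\eps$. With fewer than $r$
cuts we therefore have $M_n\le N+2r\eps$.
\end{proof}

\begin{lemma}\label{density}
On $(k-1,k)$ the function $x\mapsto K_x$ is finite and continuous, and is a density
of~$\nu^{*k}$.
\end{lemma}

\begin{proof}
Let $\kappa=\nu(\{1\})$. Sort the integral defining $K_x$ by the number $j$ of
variables equal to one. As $\binom{k-1}j\frac k{k-j}=\binom kj$, this gives
\[
K_x=\sum_{j=0}^{k-1}\binom kj\kappa^j\,h^{*(k-j)}(x-j).
\]
By the binomial theorem this is a density of $\nu^{*k}$, apart from an atom
$\kappa^k$ at $k$. It remains to see that $h^{*m}$ is finite and continuous on
$(m-1,m)$. We have $h^{*m}(m-y)=g^{*m}(y)$, where $g(y)=h(1-y)$ vanishes for $y\le0$,
is continuous on $(0,1)$, and is integrable near zero. If $g_1,g_2\ge0$ have these
three properties, then so does their convolution, which for $0<y<1$ is
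\[
(g_1*g_2)(y)=\int_0^{y/2}\big(g_1(s)g_2(y-s)+g_2(s)g_1(y-s)\big)\,ds.
\]
Indeed, if $y$ stays in a compact subset of $(0,1)$ then so does $y-s$, so the
integral is finite and continuous by dominated convergence. It is integrable near
zero by Fubini's theorem. Induction on $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $q_n=\binom nkf(n)^k$ and fix $k-1<a<\rho<b<k$. Choose $r\in\mathbb N$ with
$cr>(k+1)\alpha$, and then any $\eps>0$ with $k-1+2r\eps<a$. Lemma~\ref{cut} for
$N<k$ and a union bound for $N>k$ give
\begin{equation}\label{other}
\prob(M_n\ge a,\ N\ne k)\le u_n(\eps)^r+\big(n\prob(X>\eps)\big)^{k+1}
=O\big((nf(n))^{k+1}\big)=o(q_n),
\end{equation}
by Assumption~\ref{A3} and~\eqref{tail}. Let $R=X_{k+1}+\cdots+X_n-\mu$ and define
finite measures on $\mathbb R$ by
\[
\nu_n(B)=\frac{\prob(X\in B,\ X>\eps)}{f(n)},\qquad
\lambda_n(B)=\prob\big(R\in B,\ X_{k+1},\ldots,X_n\le\eps\big).
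\]
By symmetry and independence,
\begin{equation}\label{conv}
\prob(M_n\in B,\ N=k)=q_n\,(\nu_n^{*k}*\lambda_n)(B).
\end{equation}

By \eqref{tail}, $\nu_n$ converges weakly to the restriction $\bar\nu$ of $\nu$ to
$(\eps,1]$. By \eqref{lln} and $n\prob(X>\eps)\to0$, $\lambda_n$ converges weakly to
the unit mass at zero. Hence $\nu_n^{*k}*\lambda_n$ converges weakly to
$\bar\nu^{*k}$. This measure agrees with $\nu^{*k}$ on $[a,\infty)$, because $k$
numbers in $(0,1]$ with sum at least $a$ all exceed~$\eps$. By Lemma~\ref{density}
it has no atoms in $[a,b]$. So \eqref{other} and \eqref{conv} show that, for every
$x\in[a,b]$,
\[
\frac{\prob(M_n\ge x)}{q_n}\quad\text{and}\quad\frac{\prob(M_n>x)}{q_n}
\quad\text{both converge to}\quad\nu^{*k}[x,\infty).
\]
This is the statement in Remark~\ref{rem}. Monotone functions that converge
pointwise on a compact interval to a continuous limit converge uniformly (P\'olya's
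theorem). Taking differences and using Lemma~\ref{density}, we get
\[
e_n:=\sup_J\Big|\frac{\prob(M_n\in J)}{q_n}-\int_JK_x\,dx\Big|\longrightarrow0,
\]
where $J$ ranges over the closed subintervals of $[a,b]$. Take any
$\delta_n\downarrow0$ with $\delta_n\ge e_n$ for large $n$. If $|J_n|\gg\delta_n$,
then the continuity of $x\mapsto K_x$ at $\rho$ gives
\[
\frac{\prob(M_n\in J_n)}{q_n}=\int_{J_n}K_x\,dx+O(\delta_n)=(K_\rho+o(1))\,|J_n|,
\]
which is~\eqref{local}.
\end{proof}

Theorem~\ref{main} is now proved. For the corollary we return to \eqref{conv} and
use Assumption~\ref{A2} in full.

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $t>0$ with $[\rho-3t,\rho+3t]\subset[a,b]$, and put
$\varphi_n(y)=\nu_n^{*k}(J_n-y)/|J_n|$. Cut $(\eps,1]$ into cells as for
\eqref{tail}. The product measures $\nu_n^{\otimes k}$ and $\bar\nu^{\otimes k}$
agree on every product of $k$ cells up to a uniform factor $1+o(1)$, and on such a
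box the sum of the coordinates varies by at most $2k\eta_n$. Up to factors $1+o(1)$,
therefore, $\nu_n^{*k}(J_n-y)$ lies between the $\bar\nu^{*k}$-measures of the
interval $J_n-y$ shortened and lengthened by $2k\eta_n=o(|J_n|)$ at both ends. By
Lemma~\ref{density}, $\varphi_n(y)\to K_{\rho-y}$ uniformly in $|y|\le2t$.

For the other values of $y$ we use that $\sup\varphi_n=O(1/|J_n|)$ and, by
\eqref{tail} and \eqref{window},
\[
\lambda_n\{|y|>2t\}\le\prob(|M_n|>t)+k\,\prob(X>t/k)=o(|J_n|).
\]
Choose $\theta_n\downarrow0$ with $\prob(|R|>\theta_n)\to0$. The two estimates show
that
\[
\int_{|y|\le\theta_n}\varphi_n\,d\lambda_n\longrightarrow K_\rho
\qquad\text{and}\qquad
\int_{|y|>\theta_n}\varphi_n\,d\lambda_n\longrightarrow0.
\]
By \eqref{conv} the sum of these integrals, multiplied by $q_n|J_n|$, is
$\prob(M_n\in J_n,\,N=k)$. By \eqref{other},
$\prob(M_n\in J_n,\,N\ne k)=O(nf(n)q_n)=o(q_n|J_n|)$. This proves~\eqref{local}.

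The first integral, multiplied by $q_n|J_n|$, is the probability that $M_n\in J_n$,
$N=k$, and the summands that are not big add up to within $\theta_n$ of $\mu$. If
$K_\rho>0$, this event has conditional probability tending to one given
$M_n\in J_n$. On it, the big summands add up to within $\gamma_n:=\theta_n+|J_n|$
of~$\rho$.
\end{proof}

\section{Outlook}

Our argument needs $\rho$ to be non-integer. At $\rho=k$ the measure $\nu^{*k}$ may
have an atom, and then the fluctuations of the small summands matter, which the weak
limit of $\lambda_n$ does not see. For particular truncations this case is treated
in \cite{Ch12,CB25}.

The fewest-big-jumps principle also governs the number of edges in Chung--Lu
graphs~\cite{SZ23} and in scale-free geometric graphs~\cite{HHKMM}. These edge counts
are not sums of independent terms, so Lemma~\ref{cut} does not apply as it stands.
It would be interesting to know whether a similar cutting argument, revealing one
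vertex at a time, can replace the concentration estimates used there.

\end{document}
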